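\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\SU}{\mathrm{SU}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On simple loops and the loop space homology of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homology class of the free loop space of a manifold may or may not have a representative without self-intersections.
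We show that on a compact simply connected Lie group every class is represented by a family of smooth knots if and only if the rank is at least three.
In rank two the string topology coproduct vanishes identically and triple points can always be avoided, but we find infinitely many classes which cannot be represented by simple loops.
They are detected by a mod $2$ operation which counts unordered double points.
Thus the coproduct is not a complete obstruction to simplicity, even on simply connected manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

String topology equips the homology of the free loop space $\Lambda M$ of a closed oriented $n$-manifold $M$ with operations which are defined by intersecting loops.
The operation that measures self-intersections is the \textit{string topology coproduct}
$$\vee\colon \Ho_i(\Lambda M,M)\to \Ho_{i+1-n}(\Lambda M\times\Lambda M,\Lambda M\times M\cup M\times\Lambda M)$$
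of Sullivan \cite{Su} and Goresky and Hingston \cite{GH}.
Its ancestor is Turaev's cobracket of curves on a surface \cite{Tu}.
Turaev asked whether the vanishing of the cobracket characterizes the powers of simple curves, and Chas \cite{Ch} found counterexamples, see also \cite{CK}.

In arbitrary dimension the relation to self-intersections was established by Hingston and Wahl \cite{HW}.
Suppose that a class $A$ has a representative in which each non-constant loop passes at most $k$ times through each point.
They show that the $k$-th iterate of the coproduct then vanishes on $A$ and on its image under the circle action.
For spheres and projective spaces they prove a converse concerning the number of returns to the basepoint.
On a compact simply connected Lie group of rank at least two such returns can be avoided altogether, so that the coproduct is zero.
This is due to Stegemeyer \cite{St}, and Kupper and Stegemeyer \cite{KS} prove the corresponding result for the based loop spaces of symmetric spaces.

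A loop which does not return to its basepoint can still meet itself elsewhere, and two questions remain.
Which classes in $\Ho_*(\Lambda M)$ are represented by simple loops, or even come from the space of smooth knots
$$\Kn M=\mathrm{Emb}(S^1,M)\,?$$
And does the vanishing of the coproduct suffice for this if $M$ is simply connected?
The latter is a higher-dimensional form of Turaev's question.
In degrees below $n-2$ all classes come from knots by general position.
The range immediately above is the subject of Dax's theory \cite{Da}, see Kosanovi\'c \cite{Ko}, and low-degree computations for $\Kn M$ can be found in \cite{AS} and \cite{Mo}.
We know of no earlier answer to the first question in all degrees for a simple Lie group of rank at least two, and of no earlier simply connected counterexample to the second.

In this article we determine the compact simply connected Lie groups on which all classes come from knots.

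\begin{thm}[Theorem \ref{thm_knots} and Corollary \ref{cor_classification}]
Let $G$ be a compact simply connected Lie group of rank $r\geq1$. The map
$$\Ho_*(\Kn G;\ZZ)\to\Ho_*(\Lambda G;\ZZ)$$
is surjective if and only if $r\geq3$. For $r\geq 3$ it is split surjective with coefficients in any commutative ring.
\end{thm}

The coproduct does not distinguish rank two from higher rank. The second question therefore has a negative answer.

\begin{thm}[Theorems \ref{thm_knots} and \ref{thm_ranktwo}]
Let $G$ be one of the groups $\SU(2)\times\SU(2)$, $\SU(3)$, $\mathrm{Sp}(2)$ and $G_2$.
Every class in $\Ho_*(\Lambda G;\ZZ)$ is represented by loops with at most double points.
Although the coproduct of $G$ is zero, there are classes in infinitely many degrees which are not represented by simple or constant loops, even after reduction mod $2$.
\end{thm}

The obstruction is an operation
$$\kappa\colon \Ho^k(\Lambda M,M;\ZZ_2)\to\Ho^{2k+n-2}(\Lambda M;\ZZ_2),$$
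defined for every closed manifold, whose values vanish on simple loops.
The coproduct treats the two times of a double point as an ordered pair, whereas $\kappa$ treats them as an unordered pair.
The idea of passing to unordered pairs is classical and underlies the self-intersection invariants of Wall \cite{Wa} and Dax \cite{Da}.
For $\SU(2)\times\SU(2)$ the operation $\kappa$ is given by the Cartier operator, and the failure of surjectivity is a torsion phenomenon.

\begin{thm}[Theorem \ref{thm_spheres}]
For $G=\SU(2)\times\SU(2)$ the cokernel of $\Ho_i(\Kn G;\ZZ)\to\Ho_i(\Lambda G;\ZZ)$ is finite for all $i$. For $i=4l$ with $l\geq2$ it surjects onto $(\ZZ_2)^l$.
\end{thm}

We construct $\kappa$ in Section \ref{sec_obstruction}.
In Section \ref{sec_cycles} we describe the cycles of Bott and Samelson by paths in an alcove, and in Section \ref{sec_knots} we deform them into families of knots.
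Section \ref{sec_products} contains a formula for $\kappa$ on Pontryagin products.
It is applied to the groups of rank two in Section \ref{sec_ranktwo}, and the last section treats the product of two three-spheres.

\section{A quadratic obstruction for simple loops}\label{sec_obstruction}

In this section we define the operation $\kappa$ and evaluate it on transverse families.
Let $M$ be a closed Riemannian manifold of dimension $n$, put $S^1=\RR/\ZZ$, and let $\Lambda=\Lambda M$ be the space of continuous loops.
Throughout the section coefficients are taken in $\ZZ_2$.

\begin{definition}
A loop $\gamma$ is \textit{simple} if, whenever $\gamma(s)=\gamma(t)$ with $s\leq t\leq s+1$, it is constant on $[s,t]$ or on $[t,s+1]$.
We denote the space of simple loops by $\mathcal S\subseteq\Lambda$.
A class is \textit{represented by simple loops} if it lies in the image of $\Ho_*(\mathcal S)\to\Ho_*(\Lambda)$. We use the same terminology for other spaces of loops and other coefficients.
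\end{definition}

In particular, all injective loops and all constant loops are simple.
Fix $\epsilon>0$ smaller than the injectivity radius and let $\Lambda_0$ be the open set of loops $\gamma$ which stay in the open $\epsilon$-ball around $\gamma(0)$.
It deformation retracts onto the constant loops, and these are a retract of $\Lambda$. Hence
$$\Ho^k(\Lambda,\Lambda_0)\cong\Ho^k(\Lambda,M)\cong\ker\big(\Ho^k(\Lambda)\to\Ho^k(M)\big).$$

Consider the annulus
$$\widetilde B=\{(s,t)\in\RR^2\mid s\leq t\leq s+1\}/\ZZ,$$
where $\ZZ$ acts by diagonal translation.
The involution $(s,t)\mapsto(t,s+1)$ is free, and the quotient $B$ is a M\"obius band.
In $\Lambda\times B$ we have the subsets
$$Z=\{\gamma(s)=\gamma(t)\}\ \subseteq\ U=\{\mathrm d(\gamma(s),\gamma(t))<\epsilon\}.$$
The set $Z$ is closed and $U$ is open. Let $\widetilde U\subseteq \Lambda\times\widetilde B$ be the preimage of $U$.

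At a point of $\widetilde U$ we close up the paths $\gamma|_{[s,t]}$ and $\gamma|_{[t,s+1]}$ by minimal geodesics, using half of the time for the path and half for the geodesic.
The two resulting loops $\ell_1,\ell_2$ are called the \textit{lobes}. The maps
$$\mathrm{ev}\colon\widetilde U\to M\times M,\quad(\gamma,s,t)\mapsto(\gamma(s),\gamma(t)),\qquad\text{and}\qquad L=(\ell_1,\ell_2)\colon\widetilde U\to\Lambda\times\Lambda$$
are continuous and equivariant with respect to the interchange of the factors.
Let $V\subseteq U$ be the open subset on which at least one lobe lies in $\Lambda_0$.

Let $\tau$ be the $\ZZ_2$-equivariant Thom class of the diagonal in $M\times M$.
For $\xi\in\Ho^k(\Lambda,\Lambda_0)$ let
$$P\xi\in\Ho^{2k}_{\ZZ_2}(\Lambda\times\Lambda,\ \Lambda_0\times\Lambda\cup\Lambda\times\Lambda_0)$$
be Steenrod's external square \cite[Chapter VII]{SE}. Its underlying non-equivariant class is $\xi\times\xi$.
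Since the involution on $\widetilde U$ is free, we obtain classes $\mathrm{ev}^*\tau\in\Ho^n(U,U\setminus Z)$ and $L^*P\xi\in\Ho^{2k}(U,V)$.
The set $C=Z\setminus V$ is closed in $\Lambda\times B$ and contained in $U$, so by excision their cup product is a class
$$\Theta(\xi)=\mathrm{ev}^*\tau\cup L^*P\xi\ \in\ \Ho^{n+2k}(U,U\setminus C)\cong\Ho^{n+2k}\big(\Lambda\times B,(\Lambda\times B)\setminus C\big).$$
On $\Lambda\times\partial B$ one of the lobes is constant. Hence $C$ does not meet $\Lambda\times\partial B$, and the following definition makes sense.

\begin{definition}
Let $[B]\in\Ho_2(B,\partial B)$ be the fundamental class. The class $\kappa(\xi)\in\Ho^{2k+n-2}(\Lambda)$ is defined by
$$\langle\kappa(\xi),A\rangle=\langle\Theta(\xi),A\times[B]\rangle\qquad\text{for }A\in\Ho_{2k+n-2}(\Lambda).$$
\end{definition}

\begin{prop}\label{prop_obstruction}
If $A$ is represented by simple loops, then $\langle\kappa(\xi),A\rangle=0$ for all $\xi$.
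\end{prop}

\begin{proof}
If $\gamma$ is simple and $\gamma(s)=\gamma(t)$, then one lobe is constant.
Thus $\mathcal S\times B$ is disjoint from $C$, and $A\times[B]$ is represented by a chain in the complement of $C$.
\end{proof}

Let $Y$ be a closed manifold and $f\colon Y\to\Lambda$ a smooth family of loops.
We call $f$ \textit{transverse} if no loop $f_y$ returns to $f_y(0)$ at a time in $(0,1)$, the set
$$D=\{(y,s,t)\mid 0<s<t<1,\ f_y(s)=f_y(t)\}$$
is compact, and the map $(y,s,t)\mapsto(f_y(s),f_y(t))$ is transverse to the diagonal along $D$.
In this case $D$ is a closed manifold of dimension $\dim Y+2-n$, and the lobes give a map $L\colon D\to\Lambda\times\Lambda$.

\begin{lemma}\label{lemma_transverse}
If $f$ is transverse and $\dim Y=2k+n-2$, then
$$\langle\kappa(\xi),f_*[Y]\rangle=\langle\xi\times\xi,L_*[D]\rangle.$$
\end{lemma}

\begin{proof}
The preimage of $Z$ in $Y\times B$ is the disjoint union of $Y\times\partial B$ and $D$, so the preimage of $C$ lies in $D$.
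By excision we may evaluate $\Theta(\xi)$ on a small tubular neighborhood of $D$.
There the condition $0<s<t<1$ trivializes the double cover.
Consequently $L^*P\xi$ restricts to $L^*(\xi\times\xi)$, and by transversality $\mathrm{ev}^*\tau$ restricts to the Thom class of $D$.
Capping the fundamental class of the neighborhood with this Thom class gives $[D]$.
\end{proof}

\section{Bott--Samelson cycles and the alcove}\label{sec_cycles}

In this section we recall a basis of the homology of the based loop space $\Omega G$ and put it into a form which is easy to deform.
Let $G$ be a compact simply connected Lie group of rank $r$ with a bi-invariant metric.
Let $T$ be a maximal torus with Lie algebra $\mathfrak t$, and let $\mathfrak A\subseteq\mathfrak t$ be a closed alcove with vertex $0$.
This is a convex polytope of dimension $r$. We need two standard facts, see \cite[\S5]{Bou}.
\begin{enumerate}
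\item[(a)] Every element of $G$ is conjugate to $\exp h$ for exactly one $h\in\mathfrak A$.
\item[(b)] The centralizer of $\exp h$ depends only on the open face of $\mathfrak A$ containing $h$.
\end{enumerate}

Choose $h_0$ in the interior of $\mathfrak A$ and put $q=\exp h_0$. The geodesics from $q$ to the unit $e$ are
$$\gamma_\lambda(t)=\exp\big((1-t)h_0+t\lambda\big),\qquad\lambda\in\ker(\exp|_{\mathfrak t}).$$
We take $h_0$ generic, so that for $t<1$ each of these segments in $\mathfrak t$ meets at most one singular hyperplane at a time.

Fix $\lambda$, let $t_1<\dots<t_m$ be the crossing times in $(0,1)$, and put $t_0=0$ and $t_{m+1}=1$.
Let $K_i$ be the centralizer of $\gamma_\lambda(t_i)$ and define
$$\Gamma_\lambda=(K_1\times\dots\times K_m)/T^m,$$
where $(u_1,\dots,u_m)\in T^m$ sends $(k_1,\dots,k_m)$ to $(k_1u_1,u_1^{-1}k_2u_2,\dots,u_{m-1}^{-1}k_mu_m)$. The formula
$$f_\lambda[k_1,\dots,k_m](t)=(k_1\cdots k_i)\,\gamma_\lambda(t)\,(k_1\cdots k_i)^{-1},\qquad t_i\leq t\leq t_{i+1},$$
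defines a map from $\Gamma_\lambda$ to the space $\Omega_{q,e}G$ of paths from $q$ to $e$.

\begin{theorem}[Bott--Samelson \cite{BS}]\label{thm_bs}
The manifolds $\Gamma_\lambda$ are closed and orientable, and the classes $(f_\lambda)_*[\Gamma_\lambda]$ form a basis of the free abelian group $\Ho_*(\Omega_{q,e}G;\ZZ)$.
\end{theorem}

Let $c_\lambda(t)\in\mathfrak A$ be the point which corresponds to $\gamma_\lambda(t)$ under (a).
Between two crossing times the segment stays in one alcove.
Hence there are elements $n_i$ of the normalizer of $T$, with $n_0=e$, such that $\gamma_\lambda(t)=n_i\exp(c_\lambda(t))n_i^{-1}$ on $[t_i,t_{i+1}]$.
For $1\leq i\leq m$ the point $c_\lambda(t_i)$ lies in the relative interior of a facet $F_i$ of $\mathfrak A$. Define
$$g_i\colon\Gamma_\lambda\to G/T,\qquad g_i[k_1,\dots,k_m]=k_1\cdots k_i\,n_i\,T.$$
We call a path $c\colon[0,1]\to\mathfrak A$ \textit{admissible} if $c(1)=0$ and $c(t_i)\in F_i$ for $1\leq i\leq m$. For such a path we put
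\begin{equation}\label{eq_family}
f^c_\lambda(y)(t)=g_i(y)\exp(c(t))\,g_i(y)^{-1},\qquad y\in\Gamma_\lambda,\quad t_i\leq t\leq t_{i+1}.
\end{equation}

\begin{prop}\label{prop_basis}
For each $\lambda$ choose an admissible path $c$ with $c(0)=0$.
Then \eqref{eq_family} defines continuous maps $f^c_\lambda\colon\Gamma_\lambda\to\Omega G$, and the classes $(f^c_\lambda)_*[\Gamma_\lambda]$ form a basis of $\Ho_*(\Omega G;\ZZ)$.
\end{prop}

\begin{proof}
For $c=c_\lambda$ the formula gives $f_\lambda$.
Continuity of these paths at $t_i$ means that $g_{i-1}(y)^{-1}g_i(y)$, for any representatives, centralizes $\exp c_\lambda(t_i)$.
By (b) it then centralizes $\exp F_i$.
So \eqref{eq_family} is a continuous family of paths from $\exp c(0)$ to $e$ for every admissible $c$.

The admissible paths form a convex set.
Along the linear homotopy from $c_\lambda$ to $c$ the initial point moves from $q$ to $e$ along $u\mapsto\exp((1-u)h_0)$, independently of $y$ and $\lambda$.
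This path induces a homotopy equivalence $\Omega_{q,e}G\simeq\Omega G$ under which $f_\lambda$ corresponds to $f^c_\lambda$.
The claim follows from Theorem \ref{thm_bs}.
\end{proof}

The freedom to deform the path underlying a Bott--Samelson cycle is used in \cite{St} and \cite{KS} to avoid the basepoint.
We shall use that, by (a), every loop in \eqref{eq_family} satisfies
\begin{equation}\label{eq_projection}
f^c_\lambda(y)(s)=f^c_\lambda(y)(t)\quad\Longrightarrow\quad c(s)=c(t).
\end{equation}

\section{Knots in Lie groups of higher rank}\label{sec_knots}

We now choose the admissible paths in general position and smooth the corners of the resulting loops.

\begin{lemma}\label{lemma_polygon}
Let $r\geq2$. For each $\lambda$ there is an admissible closed polygon $c\colon S^1\to\mathfrak A$ with $c(0)=0$ which passes through no point more than twice. If $r\geq3$, then $c$ can be taken injective.
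\end{lemma}

\begin{proof}
Choose pairwise distinct points $z_i$ in the relative interior of $F_i$, and points $w_0,\dots,w_{m+1}$ in the interior of $\mathfrak A$.
Let $c$ be the closed polygon with successive vertices
$$0,\ w_0,\ z_1,\ w_1,\ \dots,\ z_m,\ w_m,\ w_{m+1},$$
parametrized linearly on each edge with $c(t_i)=z_i$.
Each edge has an interior endpoint, so two edges involve at most two boundary vertices.

If $r\geq3$ and the $w_j$ are generic, any set of at most four vertices, at most two of which are on the boundary, is affinely independent.
Then two edges meet only in a common vertex, and $c$ is injective.

If $r=2$ and the $w_j$ are generic, no three vertices which include an interior one are collinear.
Thus two edges share at most one point, and no edge contains a vertex other than its endpoints.
Three edges through a common point would have six distinct endpoints.
Moving an interior endpoint of one of them destroys this coincidence, so it does not occur for generic $w_j$.
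\end{proof}

\begin{lemma}\label{lemma_smoothing}
Let $M$ be a closed Riemannian manifold, $Y$ a compact space and $f\colon Y\to\Lambda M$ a family of injective loops.
Suppose that on each interval of a fixed subdivision of $S^1$ the loop $f_y$ is a geodesic whose velocity depends continuously on $y$.
Then $f$ is homotopic to a map which factors through $\Kn M$.
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space and let $\rho$ be the nearest point retraction of a tubular neighborhood.
For a non-negative smooth mollifier $\phi_\delta$ supported in $[-\delta,\delta]$ put $f^\delta_y=\rho\circ(\phi_\delta*f_y)$.
For small $\delta$ this is a continuous family of smooth loops, and $\delta\to0$ gives a homotopy to $f$.

Fix $(y,t)$. The one-sided derivatives $v_\pm$ of $f_y$ at $t$ are non-zero.
Moreover, $v_+$ is not a negative multiple of $v_-$, since otherwise two geodesic edges would overlap.
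Hence the tangent vector $u=v_-/|v_-|+v_+/|v_+|$ satisfies $\langle u,v_\pm\rangle>0$.
The derivative of $\phi_\delta*f_{y'}$ at $t'$ is an average of velocities of $f_{y'}$ at times near $t'$, and the differential of $\rho$ at $f_y(t)$ is the orthogonal projection onto the tangent space.
It follows that $\langle u,(f^\delta_{y'})'(t')\rangle>0$ for all $(y',t')$ in a neighborhood of $(y,t)$ and all sufficiently small $\delta$.

By compactness there is $\eta>0$ such that for all small $\delta$ every $f_y^\delta$ is an immersion and is injective on each interval of length $\eta$.
For times at distance at least $\eta$, the distance between $f_y(s)$ and $f_y(t)$ has a positive lower bound.
Since $f^\delta\to f$ uniformly, all $f^\delta_y$ are embeddings for small $\delta$.
\end{proof}

\begin{theorem}\label{thm_knots}
Let $G$ be a compact simply connected Lie group of rank $r$ and let $R$ be a commutative ring.
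\begin{enumerate}
\item If $r\geq3$, then $\Ho_*(\Kn G;R)\to\Ho_*(\Lambda G;R)$ is split surjective.
\item If $r=2$, then every class in $\Ho_*(\Lambda G;R)$ is represented by loops which pass through no point more than twice.
\end{enumerate}
\end{theorem}

\begin{proof}
Left translation gives a homeomorphism $G\times\Omega G\to\Lambda G$.
Since $\Ho_*(\Omega G;\ZZ)$ is free, we have
$$\Ho_*(\Lambda G;R)\cong\Ho_*(G;R)\otimes\Ho_*(\Omega G;\ZZ).$$
Take the basis of Proposition \ref{prop_basis} with the polygons of Lemma \ref{lemma_polygon}.
For $r=2$ the loops $f^c_\lambda(y)$ and their translates have at most double points by \eqref{eq_projection}. This proves (2).

For $r\geq3$ these loops are injective.
Their edges are conjugates of geodesics in $T$, so Lemma \ref{lemma_smoothing} deforms $f^c_\lambda$ to a map $\hat f_\lambda\colon\Gamma_\lambda\to\Kn G$.
Let $\mu\colon G\times\Kn G\to\Kn G$ be left translation. Then
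$$b\otimes(f^c_\lambda)_*[\Gamma_\lambda]\ \longmapsto\ \mu_*\big(b\times(\hat f_\lambda)_*[\Gamma_\lambda]\big),\qquad b\in\Ho_*(G;R),$$
is a right inverse as required.
\end{proof}

\section{Double points of Pontryagin products}\label{sec_products}

In this section we compute $\kappa$ on products of low-dimensional classes.
Let $G$ be a compact simply connected Lie group of dimension $n$.
The Pontryagin product on $\Ho_*(\Omega G)$ is induced by concatenation or, equivalently, by pointwise multiplication of loops.
It is commutative, since the homology is concentrated in even degrees.
We write $\sigma\colon\Ho_d(\Omega G)\to\Ho_{d+1}(G)$ for the homology suspension, and we use the same letter for a map from a closed oriented manifold to $\Omega G$ and for the class it represents.

We first define a pairing, which is a variant of the intersection bracket of Massuyeau and Turaev \cite{MT}.
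Let $a_i\colon Y_i\to\Omega G$, $i=1,2$, be maps from closed oriented manifolds of dimensions $0<d_i\leq n-4$.
Choose an embedded circle in $G$ and two disjoint closed arcs $C_1,C_2$ on it.
Keeping endpoints fixed, deform the family of pointwise products $y\mapsto C_i\cdot a_i(y)$ to a smooth family of paths $\alpha_i\colon Y_i\times[0,1]\to G$.
By general position we may assume that each of $\alpha_1,\alpha_2$ misses the endpoints of the other and that they are transverse. Then
$$Z_{12}=\{(y_1,s,y_2,t)\mid\alpha_1(y_1,s)=\alpha_2(y_2,t)\}$$
is a closed oriented manifold of dimension $d_1+d_2+2-n$.

At a point of $Z_{12}$ replace the arc $C_i$ of the circle by $\alpha_i(y_i,\cdot)$ for $i=1,2$.
The resulting loop splits into a first lobe, running from $\alpha_1(y_1,s)$ to $\alpha_2(y_2,t)$, and a complementary second lobe.
After left translation to $e$ the lobes give a map $Z_{12}\to\Omega G\times\Omega G$. Let
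$$W(a_1,a_2)\in\Ho_{d_1+d_2+2-n}(\Omega G\times\Omega G;\ZZ)$$
be the image of the fundamental class.

\begin{lemma}\label{lemma_pairing}
The class $W(a_1,a_2)$ depends only on the oriented bordism classes of $a_1$ and $a_2$ and is additive in each of them.
It vanishes if one of the maps is constant or if $d_1+d_2<n-2$. If $d_1+d_2=n-2$, then
$$W(a_1,a_2)=\pm(\sigma a_1\cdot\sigma a_2)\,1\otimes1,$$
where the dot denotes the intersection number in $G$.
\end{lemma}

\begin{proof}
A bordism of $a_i$, or a one-parameter variation of the choices, gives a family of paths of total dimension $d_i+2<n$.
Generically it misses the endpoints of the other family, and transversality then yields a bordism of $Z_{12}$ over $\Omega G\times\Omega G$.
Since $G$ is simply connected, any two choices are joined by such a variation. Additivity is clear.

A generic arc misses the image of $\alpha_i$, which has dimension at most $n-3$. This gives the vanishing for constant maps.
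It also allows us to close up each $\alpha_i$ by a fixed arc without creating new intersections.
The closed-up family represents $\sigma a_i$, and the last two assertions follow.
\end{proof}

Let $\pi\colon\Lambda G\to\Omega G$ be given by $\pi(\gamma)=\gamma(0)^{-1}\gamma$.
For $\xi\in\Ho^k(\Omega G;\ZZ_2)$ with $k>0$ the class $\pi^*\xi$ vanishes on the constant loops, and we abbreviate $\kappa(\pi^*\xi)$ to $\kappa(\xi)$.
We regard $\Ho_*(\Omega G)$ as a subgroup of $\Ho_*(\Lambda G)$.

\begin{prop}\label{prop_product}
Let $a_i\colon Y_i\to\Omega G$, $i=1,\dots,m$, be maps from closed oriented manifolds of dimensions $0<d_i\leq n-4$ with $\sum d_i=2k+n-2$ and $k>0$. Put
$$\mathcal D=\sum_{i<j}W(a_i,a_j)\cdot\big(a_{i+1}\cdots a_{j-1}\otimes a_{j+1}\cdots a_m\,a_1\cdots a_{i-1}\big).$$
Then $\langle\kappa(\xi),a_1\cdots a_m\rangle=\langle\xi\times\xi,\mathcal D\rangle$ for all $\xi\in\Ho^k(\Omega G;\ZZ_2)$.
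\end{prop}

\begin{proof}
Take a smooth embedded loop based at $e$ and disjoint closed arcs $C_1,\dots,C_m$ on it, in this order and not containing $e$.
Deform $C_i\cdot a_i$ to a smooth family $\alpha_i$ which agrees with $C_i$ near its ends.
Since $d_i+2<n$, general position allows us to assume that each path $\alpha_i(y_i,\cdot)$ is embedded, and that it has no further intersections with the parts of the loop which are kept fixed.
We may also assume that the $\alpha_i$ are pairwise transverse.

Inserting all these paths gives a family $f\colon Y_1\times\dots\times Y_m\to\Lambda G$ which represents $a_1\cdots a_m$.
It is transverse, with
$$D=\bigsqcup_{i<j}\Big(Z_{ij}\times\prod_{l\neq i,j}Y_l\Big).$$
On the part belonging to $(i,j)$, the first lobe runs through $\alpha_l$ for $i<l<j$, and the second lobe runs through the remaining $\alpha_l$ with $l\neq i,j$.
Deform these $\alpha_l$ back to $C_l\cdot a_l$.
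Each translated lobe then becomes the pointwise product of the corresponding lobe in the definition of $W(a_i,a_j)$ with reparametrized copies of the loops $a_l(y_l)$.
Therefore $(\pi\times\pi)_*L_*[D]=\mathcal D$ mod $2$, and Lemma \ref{lemma_transverse} completes the proof.
\end{proof}

\section{Lie groups of rank two}\label{sec_ranktwo}

The simply connected compact Lie groups of rank two are $\SU(2)\times\SU(2)$, $\SU(3)$, $\mathrm{Sp}(2)$ and $G_2$, of dimensions $n=6,8,10,14$.
Their Pontryagin rings are classical, see \cite{Bo}:
\begin{equation}\label{eq_rings}
\Ho_*(\Omega G;\ZZ)\cong
\begin{cases}\ZZ[x,y],&G\neq G_2,\\ \ZZ[x,v,y]/(x^2-2v),&G=G_2,\end{cases}
\end{equation}
where $|x|=2$, $|v|=4$ and $|y|=n-4$.
We represent $x$ by a two-sphere.
By Proposition \ref{prop_basis} the classes $v$ and $y$ are represented by closed oriented manifolds as well.

\begin{lemma}\label{lemma_numbers}
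We have $\sigma x\cdot\sigma y=\pm1$ for $G\neq G_2$ and $\sigma x\cdot\sigma y=\pm2$ for $G=G_2$.
For $G=\SU(2)\times\SU(2)$ we also have $\sigma x\cdot\sigma x=\sigma y\cdot\sigma y=0$.
\end{lemma}

\begin{proof}
We use the bar spectral sequence
$$E^2=\mathrm{Tor}^{\Ho_*(\Omega G;\ZZ)}(\ZZ,\ZZ)\ \Longrightarrow\ \Ho_*(G;\ZZ),$$
in which filtration one corresponds to the image of $\sigma$.
For $G\neq G_2$ the $E^2$-term is an exterior algebra on two classes of filtration one, and the spectral sequence collapses.
Thus $\sigma x,\sigma y$ form a basis of the homology in the degrees $3$ and $n-3$.
The claim follows from Poincar\'e duality, the intersection form on $\Ho_3$ being skew-symmetric for $n=6$.

For $G_2$ we use Tate's resolution \cite{Ta}.
It shows that $E^2$ is the homology of the tensor product of an exterior algebra on $sx,sv,sy$, of total degrees $3,5,11$, with a divided power algebra on a class $\theta$ of total degree $6$.
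The differential is given by $d\theta=-2\,sv$.
This homology vanishes in the total degrees $10$ and $12$.
In total degree $11$ it is the sum of $\ZZ\cdot sy$ in filtration one and $\ZZ_2\cdot sv\,\theta$ in filtration three.
Hence $\sigma y$ generates a subgroup of index two in $\Ho_{11}(G_2;\ZZ)\cong\Ho^3(G_2;\ZZ)\cong\ZZ$.
Since $\sigma x$ generates $\Ho_3(G_2;\ZZ)$, Poincar\'e duality gives $\sigma x\cdot\sigma y=\pm2$.
\end{proof}

\begin{lemma}\label{lemma_g2}
For $G=G_2$ we have $W(v,y)=\pm x\otimes1\pm1\otimes x$.
\end{lemma}

\begin{proof}
Represent $x^2$ by the map $S^2\times S^2\to\Omega G$ which concatenates two copies of $x$.
To compute $W(x^2,y)$ take for $\alpha_1$ the concatenation of two families $\alpha',\alpha''$ parametrized by the two spheres, whose common endpoint is missed by $\alpha_2$.
By Lemma \ref{lemma_numbers} each of them meets $\alpha_2$ in a finite set with signed count $\pm2$.
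An intersection point on $\alpha'$ contributes a copy of the second sphere, which affects only the first lobe.
An intersection point on $\alpha''$ contributes a copy of the first sphere, which affects only the second lobe. Thus
$$W(x^2,y)=\pm2\,x\otimes1\pm2\cdot1\otimes x.$$

The oriented bordism groups of a point vanish in degrees $1$, $2$ and $3$.
Hence two maps from closed oriented four-manifolds to $\Omega G$ which represent the same homology class differ, up to bordism, by a constant map.
Lemma \ref{lemma_pairing} and the relation $x^2=2v$ now give $2W(v,y)=W(x^2,y)$.
The claim follows because $\Ho_2(\Omega G\times\Omega G;\ZZ)$ is torsion-free.
\end{proof}

\begin{theorem}\label{thm_ranktwo}
Let $G$ be a compact simply connected Lie group of rank two. For $l\geq1$ put
$$A_l=x^{2l+1}y\quad\text{if }G\neq G_2,\qquad A_l=x\,v^{2l+1}y\quad\text{if }G=G_2.$$
Then neither $A_l\in\Ho_*(\Lambda G;\ZZ)$ nor its reduction mod $2$ is represented by simple loops.
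\end{theorem}

\begin{proof}
By Proposition \ref{prop_obstruction} it suffices to find $\xi$ with $\langle\kappa(\xi),A_l\rangle=1$.
We apply Proposition \ref{prop_product} to the factors of $A_l$ in the order written and compute mod $2$.

Let $G\neq G_2$. Lemmas \ref{lemma_pairing} and \ref{lemma_numbers} give $W(x,x)=0$ and $W(x,y)=1\otimes1$. Therefore
$$\mathcal D=\sum_{p+q=2l}x^p\otimes x^q.$$
By \eqref{eq_rings} there is $\xi\in\Ho^{2l}(\Omega G;\ZZ_2)$ with $\langle\xi,x^l\rangle=1$.
For degree reasons only the term $p=q=l$ pairs non-trivially with $\xi\times\xi$, so $\langle\kappa(\xi),A_l\rangle=1$.

Let $G=G_2$. The classes $W(x,v)$ and $W(v,v)$ vanish for degree reasons, and $W(x,y)=0$ mod $2$ by Lemma \ref{lemma_numbers}.
Using Lemma \ref{lemma_g2} and $x^2=0$ mod $2$, we obtain
$$\mathcal D=(x\otimes1+1\otimes x)\sum_{p+q=2l}v^p\otimes xv^q=\sum_{p+q=2l}xv^p\otimes xv^q.$$
By \eqref{eq_rings} the class $xv^l$ is non-zero mod $2$.
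Any $\xi\in\Ho^{4l+2}(\Omega G;\ZZ_2)$ with $\langle\xi,xv^l\rangle=1$ then satisfies $\langle\kappa(\xi),A_l\rangle=1$.
\end{proof}

\begin{cor}\label{cor_classification}
For a compact simply connected Lie group $G$ of rank $r\geq1$, the map $\Ho_*(\Kn G;\ZZ)\to\Ho_*(\Lambda G;\ZZ)$ is surjective if and only if $r\geq3$.
\end{cor}

\begin{proof}
The cases $r\geq3$ and $r=2$ are Theorems \ref{thm_knots} and \ref{thm_ranktwo}.
If $r=1$, then $G=S^3$.
The coproduct of $S^3$ is non-zero, while it vanishes on every class represented by knots, see \cite[Section 3]{HW} for both facts.
\end{proof}

\begin{remark}
By \cite{St} the coproduct is identically zero for the groups in Theorem \ref{thm_ranktwo}.
The same then holds for each operation which factors through it, such as the string cobracket.
So none of these operations detects the double points that every representative of $A_l$ must have.
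The theorem concerns self-intersections at arbitrary times. It does not contradict a converse to the theorem of Hingston and Wahl for returns to the basepoint.
\end{remark}

\section{The product of two three-spheres}

We finish with a closer look at $G=\SU(2)\times\SU(2)$.
Here we take for $x$ and $y$ the generators coming from the two factors.

\begin{theorem}\label{thm_spheres}
Let $G=\SU(2)\times\SU(2)$.
\begin{enumerate}
\item For $i+j>2$ and $\xi\in\Ho^{i+j-2}(\Omega G;\ZZ_2)$ we have
$$\langle\kappa(\xi),x^iy^j\rangle=\begin{cases}\langle\xi,x^{(i-1)/2}y^{(j-1)/2}\rangle,&i\text{ and }j\text{ odd},\\0,&\text{otherwise}.\end{cases}$$
\item The cokernel of $\Ho_*(\Kn G;\ZZ)\to\Ho_*(\Lambda G;\ZZ)$ is finite in every degree. In degree $4l$ with $l\geq2$ it surjects onto $(\ZZ_2)^l$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma_pairing} and \ref{lemma_numbers} we have $W(x,x)=W(y,y)=0$ and $W(x,y)=1\otimes1$ mod $2$.
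Proposition \ref{prop_product} therefore applies to $x^iy^j$ with
$$\mathcal D=\sum_{p=0}^{i-1}\sum_{q=0}^{j-1}x^py^q\otimes x^{i-1-p}y^{j-1-q}.$$
On pairing with $\xi\times\xi$, the terms belonging to $(p,q)$ and $(i-1-p,j-1-q)$ cancel unless they coincide. This proves (1).

By Proposition \ref{prop_obstruction}, evaluating $\kappa(\xi)$ for $\xi$ in a basis of $\Ho^{2l-2}(\Omega G;\ZZ_2)\cong(\ZZ_2)^l$ defines a homomorphism from the cokernel in degree $4l$ to $(\ZZ_2)^l$.
By (1) it is surjective.

It remains to prove surjectivity over $\QQ$.
For $a\in\ZZ$ the map $\SU(2)\to G$, $h\mapsto(h^a,h)$, induces a homomorphism of Pontryagin rings which sends the generator of $\Ho_2(\Omega\SU(2);\ZZ)$ to $ax+y$.
Hence $(ax+y)^k$ is represented by loops $(\gamma^a,\gamma)$, where $\gamma$ runs through a cycle of smooth loops in $\SU(2)$ and $\gamma^a$ is the pointwise power.
Fix a smooth knot $\beta$ in $\SU(2)$. Since $\beta$ is null-homotopic, the loops
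$$t\longmapsto\big(\gamma(t)^a\beta(t),\ \gamma(t)\big)$$
represent the same class in $\Ho_*(\Lambda G)$.
They are smooth embeddings, because the map $(g,h)\mapsto h^{-a}g$ sends each of them to $\beta$.

By the Vandermonde determinant the classes $(ax+y)^k$, $a=0,\dots,k$, span $\Ho_{2k}(\Omega G;\QQ)$.
Left translation, as in the proof of Theorem \ref{thm_knots}, then shows that all of $\Ho_*(\Lambda G;\QQ)$ comes from knots.
As $\Ho_*(\Lambda G;\ZZ)$ is finitely generated in each degree, the cokernel is finite in each degree.
\end{proof}

\begin{remark}
If $x^iy^j$ is identified with the two-form $x^iy^j\,\mathrm dx\wedge\mathrm dy$, the formula in (1) is that of the Cartier operator on the affine plane in characteristic two.
We have not determined the exact image of $\Ho_*(\Kn G)$ in rank two.
In particular, we do not know whether the cokernel contains odd torsion, or whether it is finite in each degree for $\SU(3)$, $\mathrm{Sp}(2)$ and $G_2$.
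\end{remark}

\end{document}
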